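\documentclass[11pt]{amsart}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\Op}{{\rm Op}_h}
\newcommand{\Opw}{{\rm Op}_h^w}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Optimal approximation of the elastic DN map]{Optimal approximation of the elastic Dirichlet-to-Neumann map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, on any smooth bounded domain in $\mathbb{R}^d$, $d\ge 2$, and at any large non-real frequency $\tau$,
the Dirichlet-to-Neumann map of isotropic elasticity differs from the Weyl quantization of its principal symbol by an operator
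of norm $\cO(|\tau|/|{\rm Im}\,\tau|)$ on $L^2$. This bound is attained for the ball. We also find the optimal bound for the standard
quantization, which is larger, and we obtain the corresponding result for the Helmholtz equation.
\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded domain $\Omega\subset\mathbb{R}^d$, $d\ge 2$, whose boundary $\Gamma$ is of class $C^\infty$, and denote by $\nu$ the inner unit normal.
Time-harmonic waves in an isotropic elastic body occupying $\Omega$ solve
\begin{equation}\label{eq:1.1}
\left\{
\begin{array}{ll}
(\Delta_{\lambda,\mu}+\tau^2n)u=0& \mbox{in}\quad\Omega,\\
u=f&\mbox{on}\quad\Gamma.
\end{array}
\right.
\end{equation}
Here $\Delta_{\lambda,\mu}u={\rm div}\,\mathcal S(u)$, $\mathcal S(u)=\lambda({\rm div}\,u)I_d+\mu(\nabla u+(\nabla u)^t)$, and the real functions
$\lambda,\mu,n\in C^\infty(\overline\Omega)$ satisfy
\begin{equation}\label{eq:1.2}
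\mu>0,\quad \lambda+\mu>0,\quad n>0\quad\mbox{in}\quad\overline\Omega.
\end{equation}
We take ${\rm Re}\,\tau>0$, ${\rm Im}\,\tau\neq 0$, $|\tau|\gg 1$. The Dirichlet-to-Neumann (DN) map is the operator
$N(\tau)f=\mathcal S(u)\nu|_\Gamma$. As in \cite{V5}, we pass to the semiclassical variables
$$h=\left(\max\{{\rm Re}\,\tau,|{\rm Im}\,\tau|\}\right)^{-1},\quad z=h\tau,\quad\theta=|{\rm Im}\,z|\in(0,1],$$
and study $\cN(z,h)=-ihN(z/h)$.

Let $\beta(x',\xi')\in\mathbb{R}^d$ be the tangent vector to $\Gamma$ which corresponds to $(x',\xi')\in T^*\Gamma$ under the Euclidean metric, and let $r_0=|\beta|^2$.
Put $n_s=n/\mu$ and $n_p=n/(\lambda+2\mu)$. In symbols on $T^*\Gamma$ all coefficients are understood to be restricted to $\Gamma$. For $j=s,p$ set
$$\rho_j=\sqrt{z^2n_j-r_0},\quad {\rm Im}\,\rho_j>0,\qquad\omega=r_0+\rho_s\rho_p.$$
The glancing regions $\Sigma_j=\{r_0=n_j\}$ are disjoint, since $n_s>n_p$. Let $m(x',\xi',z)$ be the matrix which, in any orthonormal basis
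beginning with $\nu$, $\beta/|\beta|$, takes the form
\begin{equation}\label{eq:1.3}
m=\begin{pmatrix}
z^2n\rho_s/\omega&\sqrt{r_0}\,(z^2n/\omega-2\mu)\\
-\sqrt{r_0}\,(z^2n/\omega-2\mu)&z^2n\rho_p/\omega
\end{pmatrix}\oplus\mu\rho_sI_{d-2}.
\end{equation}
It is smooth on $T^*\Gamma$, see (\ref{eq:2.2}). In a chart, and for $\alpha=0$ or $\alpha=1/2$, let
$$({\rm op}^\alpha(a)f)(x')=(2\pi h)^{1-d}\iint e^{\frac ih\langle x'-y',\xi'\rangle}a((1-\alpha)x'+\alpha y',\xi')f(y')\,dy'd\xi'.$$
On $\Gamma$ we use the operators $\sum_i\widetilde\psi_i\,{\rm op}^\alpha(\psi_ia)\widetilde\psi_i$, where $\psi_i\geq 0$ is a partition of unity subordinate to a fixed finite atlas
and the real cut-offs $\widetilde\psi_i$ equal $1$ near ${\rm supp}\,\psi_i$. Their supports are taken small enough, depending only on the atlas and on $n_s,n_p$.
We write $\Op(a)$ for the standard quantization ($\alpha=0$) and $\Opw(a)$ for the Weyl quantization ($\alpha=1/2$).
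Sobolev spaces carry the semiclassical norms, and the constants implicit in $\lesssim$ are independent of $h$ and $z$. We will prove the following

\begin{Theorem}\label{T1}
Let $k\in\mathbb{R}$. For $0<h\ll1$ and all $0<\theta\le 1$ we have
\begin{equation}\label{eq:1.4}
\left\|\cN(z,h)-\Opw(m)\right\|_{H_h^k(\Gamma;\mathbb{C}^d)\to H_h^k(\Gamma;\mathbb{C}^d)}\lesssim h\theta^{-1},
\end{equation}
\begin{equation}\label{eq:1.5}
\left\|\cN(z,h)-\Op(m)\right\|_{H_h^k(\Gamma;\mathbb{C}^d)\to H_h^k(\Gamma;\mathbb{C}^d)}\lesssim h\theta^{-1}+\min\{h\theta^{-3/2},h^{1/4}\}.
\end{equation}
\end{Theorem}

The symbol $m$ was found by Vodev \cite{V5}. His $m_d$ is $m(x',-\xi',z)$, since he quantizes with the opposite sign in the exponent.
Theorem 1.1 of \cite{V5}, which is to our knowledge the best earlier result, gives the error $h\theta^{-2}(1+(d-2)\theta^{-1/2})$ for the standard quantization,
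in the $H_h^3\to L^2$ norm and under the condition $\theta\ge h^{2/5-\epsilon}$. It is suggested there that this bound is not optimal and that $H_h^3$ could be
replaced by $L^2$. Theorem \ref{T1} lowers the bound, and removes both the loss of derivatives and the condition on $\theta$. In particular, the error is small
as soon as $|\tau|$ and $|{\rm Im}\,\tau|$ are large.

The main step concerns the Helmholtz equation. Let $X$ be a compact Riemannian manifold with smooth non-empty boundary. Define
$\cN_X(z,h)f=-ih\partial_\nu u|_{\partial X}$, where $(h^2\Delta_X+z^2)u=0$ and $u|_{\partial X}=f$. For $\sigma\in\mathbb{R}$ put
$\varrho(\sigma)=\sqrt{z^2-\sigma}$, ${\rm Im}\,\varrho>0$.

\begin{Theorem}\label{T2}
Let $k\in\mathbb{R}$. For $0<h\ll1$ and all $0<\theta\le 1$ we have
\begin{equation}\label{eq:1.6}
\left\|\cN_X(z,h)-\varrho(-h^2\Delta_{\partial X})\right\|_{H_h^k(\partial X)\to H_h^k(\partial X)}\lesssim h\theta^{-1}.
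\end{equation}
\end{Theorem}

In this scalar case the error $h\theta^{-3/2}$ was known for $\theta\ge h^{1/2-\epsilon}$ with the standard quantization (see \cite{V1}, \cite{V3}).
The closest result is Theorem 1.2 of \cite{V4}, which gives the error $h\theta^{-1}$ for $\theta\ge h^{2/3-\epsilon}$, with a quantization defined by second microlocalization.
Nearer to the real axis, Theorem 1.1 of \cite{V2} shows that the $L^2$ norm in (\ref{eq:1.6}) is at most $\delta$ if $C_\delta h\le\theta\le h^\epsilon$ and $h$ is small;
see \cite{PV} for the ball. For $\tau^2\le 0$ the eigenvalues of the two operators are compared in \cite{GKLP}.

The next theorem shows that (\ref{eq:1.4}) is sharp and that both terms in (\ref{eq:1.5}) are needed.

\begin{Theorem}\label{T3}
Let $z=1+i\theta$ and $0<h\ll 1$. In each of the following cases there is a constant $C>1$ for which the assertion holds.

{\rm (a)} Let $\Omega$ be the unit ball, $\mu=n=1$, and let $\lambda$ be constant. If $h\le\theta\le C^{-1}h^{2/3}$ or $Ch^{2/3}\le\theta\le C^{-1}$, then
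$$\left\|\cN(z,h)-\Opw(m)\right\|_{L^2\to L^2}\ge C^{-1}h\theta^{-1}.$$

{\rm (b)} Suppose that one of the functions $\psi_i$ equals $1$ near a point $x'_0$ and that, in the corresponding chart, the function $q=r_0/n_s$ satisfies
$\langle\partial_{x'}q,\partial_{\xi'}q\rangle\neq0$ at some point $(x_0',\xi_0')\in\Sigma_s$. If $Ch^{3/4}\le\theta\le C^{-1}$, then
$$\left\|\cN(z,h)-\Op(m)\right\|_{L^2\to L^2}\ge C^{-1}\min\{h\theta^{-3/2},h^{1/4}\}.$$
\end{Theorem}

For example, if $d=2$ and the coordinate is the arc length, the condition on $q$ means that the derivative of $n_s|_\Gamma$ does not vanish at $x_0'$.
We do not claim lower bounds outside the stated ranges of $\theta$.

Near the glancing regions we solve neither eikonal nor transport equations. Instead, we add to $z^2-\sigma$ an artificial absorption of the same size
as the first WKB error. This gives an approximate solution of the Helmholtz equation with a residual $\cO(h)$ in $L^2$, uniformly in $\theta$.
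Green's formula then expresses the error in the DN map as an explicit term plus a term quadratic in the residuals, in the spirit of Kato's identity for scattering phases \cite{K}.
The elastic system is reduced to the scalar equation by the classical splitting into S and P waves; other forms of this reduction are used in \cite{SV} and \cite{SUV}.
Finally, we compare $\varrho(-h^2\Delta_\Gamma)$ with the two quantizations by means of the Schr\"odinger group on $\Gamma$.

\section{Preliminaries}

Complex conjugation transforms $\cN(z,h)$ into $-\cN(\overline z,h)$, and acts in the same way on the other operators in Theorems \ref{T1} and \ref{T2}.
We may therefore suppose that ${\rm Im}\,z>0$. Then either $\theta=1$ or $z=1+i\theta$, and $\rho_s,\rho_p$ lie in the first quadrant.
We denote by $S^k$ the class of symbols satisfying $|\partial_{x'}^\gamma\partial_{\xi'}^{\gamma'}a|\lesssim\langle\xi'\rangle^{k-|\gamma'|}$ for all $\gamma,\gamma'$.
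The product $\langle\cdot,\cdot\rangle$ on $\mathbb{C}^d$ is bilinear. Set
$$w_j=\rho_j\nu+\beta,\quad \Pi=\omega^{-1}w_pw_s^t,\quad A=\rho_sI_d+(\rho_p-\rho_s)\Pi.$$
Let $\xi_1$ be dual to the distance $x_1$ to $\Gamma$. At $x_1=0$ the principal symbol of $-h^2\Delta_{\lambda,\mu}-z^2n$ is
\begin{equation}\label{eq:2.1}
\begin{split}
L_0(\xi_1)&=\mu(\xi_1^2+r_0)I_d+(\lambda+\mu)(\xi_1\nu+\beta)(\xi_1\nu+\beta)^t-z^2nI_d\\
&=Q_0\xi_1^2+Q_1\xi_1+Q_2,
\end{split}
\end{equation}
where $Q_0=\mu I_d+(\lambda+\mu)\nu\nu^t$. Put $C_0=2\max_\Gamma n_s$.

\begin{lemma}\label{L21}
We have $|\omega|\sim1$ and
\begin{equation}\label{eq:2.2}
m=Q_0A+\lambda\nu\beta^t+\mu\beta\nu^t.
\end{equation}
There is a matrix $A'$ with eigenvalues $-\rho_s,-\rho_p$ such that
\begin{equation}\label{eq:2.3}
L_0(\xi_1)=(\xi_1-A')Q_0(\xi_1-A).
\end{equation}
On $\{r_0\ge C_0\}$, and on all of $T^*\Gamma$ if $\theta=1$, we have $A,A',m\in S^1$ and ${\rm Im}\,\rho_j\gtrsim\langle\xi'\rangle$.
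\end{lemma}

{\it Proof.} We use the identity (5.15) of \cite{V5},
\begin{equation}\label{eq:2.4}
\omega(\rho_s+\rho_p)=z^2(n_p\rho_s+n_s\rho_p),
\end{equation}
which follows from $r_0+\rho_j^2=z^2n_j$. The modulus of the sum of two numbers in the first quadrant is comparable to the sum of their moduli. Hence $|\omega|\sim1$.
In the basis used in (\ref{eq:1.3}),
$$A=\omega^{-1}\begin{pmatrix}z^2n_p\rho_s&\sqrt{r_0}\,(z^2n_p-\omega)\\ \sqrt{r_0}\,(\omega-z^2n_s)&z^2n_s\rho_p\end{pmatrix}\oplus\rho_sI_{d-2},$$
which gives (\ref{eq:2.2}). Since $\langle w_s,w_p\rangle=\omega$, the matrix $\Pi$ is a projector of rank one. From (\ref{eq:2.1}) we get
$L_0(\rho_s)(I_d-\Pi)=0$ and $L_0(\rho_p)\Pi=0$. Thus $Q_0A^2+Q_1A+Q_2=0$, and (\ref{eq:2.3}) holds with $A'=-(Q_0A+Q_1)Q_0^{-1}$.
The eigenvalues of $A'$ are read off from
$$\det L_0=(\xi_1^2-\rho_s^2)^{d-1}(\xi_1^2-\rho_p^2)\det Q_0.$$
In the regions considered, the distance from $\rho_j^2$ to $[0,\infty)$ is $\gtrsim\langle\xi'\rangle^2$. So $\rho_j\in S^1$ and ${\rm Im}\,\rho_j\gtrsim\langle\xi'\rangle$.
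By (\ref{eq:2.4}), $\omega^{\pm1}\in S^0$. Moreover $\rho_p-\rho_s=z^2(n_p-n_s)/(\rho_s+\rho_p)\in S^{-1}$, and the last assertion follows.
\eproof

Let now $z=1+i\theta$ and $q_j=r_0/n_j$, so that $\rho_j=n_j^{1/2}\varrho(q_j)$. Fix small disjoint neighbourhoods $\mathcal U_j\subset\{1/2<q_j<2\}$ of $\Sigma_j$.
We denote by $\cA^k$ the class of scalar or matrix-valued functions
\begin{equation}\label{eq:2.5}
a=a_0+a_s\varrho(q_s)+a_p\varrho(q_p),
\end{equation}
where $a_0\in S^k$ and $a_j$ is bounded in $C_0^\infty(\mathcal U_j)$ uniformly in $h,z$.

\begin{lemma}\label{L22}
We have $\cA^{k_1}\cA^{k_2}\subset\cA^{k_1+k_2}$, $\omega^{\pm1}\in\cA^0$ and $\rho_j,w_j,A,m\in\cA^1$.
\end{lemma}

{\it Proof.} The first assertion holds because $\varrho(q_j)^2=z^2-q_j$ and $\mathcal U_s\cap\mathcal U_p=\emptyset$.
Outside any neighbourhood of $\Sigma_j$ we have $|\rho_j|\gtrsim\langle\xi'\rangle$, so there $\rho_j\in S^1$. In view of Lemma \ref{L21}, it remains to examine $\omega^{-1}$
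near $\Sigma_s\cup\Sigma_p$. We write
\begin{equation}\label{eq:2.6}
\omega^{-1}=\frac{r_0-\rho_s\rho_p}{z^2\left((n_s+n_p)r_0-z^2n_sn_p\right)}.
\end{equation}
Since ${\rm Re}\,z^2\le1$, the real part of $(n_s+n_p)r_0-z^2n_sn_p$ is at least $n_j^2$ on $\Sigma_j$. So the denominator is a smooth function bounded away from zero near $\Sigma_j$.
\eproof

\section{Quantization near the glancing regions}

In this section $z=1+i\theta$. We write $\|\cdot\|_k$ for the norm in $H_h^k(\Gamma)$ and $\|\cdot\|_{k\to k'}$ for the operator norms.
The notation $T=\cO_\infty(\delta)$ means that $\|T\|_{-k\to k}\lesssim\delta$ for every $k$. Besides the usual calculus of $h-\Psi$DOs, we need two known facts.

The first is the functional calculus (see \cite{HR}, Chapter 8 of \cite{DS} and Chapter 14 of \cite{Z}). Let $R$ be $h^2$ times a non-negative self-adjoint elliptic scalar differential operator of order two
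on $\Gamma$, with principal symbol $q$. If $|F^{(i)}(\sigma)|\lesssim\langle\sigma\rangle^{k-i}$ for all $i$, then $F(R)$ is an $h-\Psi$DO of order $2k$ with principal symbol $F(q)$,
microsupported in $q^{-1}({\rm supp}\,F)$. If $R$ depends smoothly on a parameter, so does this $h-\Psi$DO.

The second is the $L^2$ theorem of \cite{AF}. Let $\Phi(x,y,\xi)$ be a real function on $(\mathbb{R}^{d-1})^3$ with bounded derivatives of every order $\ge2$, and suppose that
\begin{equation}\label{eq:3.1}
\left|\det\begin{pmatrix}\Phi_{xy}&\Phi_{x\xi}\\ \Phi_{\xi y}&\Phi_{\xi\xi}\end{pmatrix}\right|\ge {\rm const}>0.
\end{equation}
If $c$ is bounded with all its derivatives, then the operator with kernel $h^{1-d}\int e^{i\Phi/h}c\,d\xi$ is bounded on $L^2$ uniformly in $h$, and uniformly with respect to these bounds on $\Phi$ and $c$.

Let $R_j$ be $-h^2$ times the Laplace-Beltrami operator on $\Gamma$ for the metric induced by $n_jdx^2$. Its principal symbol is $q_j$. Set
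$$\varepsilon=\min\{h\theta^{-1/2}+h^2\theta^{-5/2},\,h^{1/3}\},\qquad\varepsilon_0=\min\{h\theta^{-3/2},\,h^{1/4}\}.$$
Comparing $\theta$ with $h^{2/3}$ and with $h^{1/2}$, one checks that
\begin{equation}\label{eq:3.2}
h\le\varepsilon\lesssim\min\{h\theta^{-1},\varepsilon_0\}.
\end{equation}

\begin{lemma}\label{L31}
Let $R=R_j$, $q=q_j$, and let $a$ be bounded in $C_0^\infty(\mathcal U_j)$. Then
$$[\varrho(R),\Op(a)]=\cO_\infty(\varepsilon),$$
$$\Opw(a\varrho(q))=\varrho(R)\Op(a)+\cO_\infty(\varepsilon),\qquad \Op(a\varrho(q))=\varrho(R)\Op(a)+\cO_\infty(\varepsilon_0).$$
\end{lemma}

{\it Proof.} With $c_0=e^{i\pi/4}/(2\sqrt\pi)$ we have
\begin{equation}\label{eq:3.3}
\varrho(\sigma)=c_0\int_0^\infty\left(1-e^{itz^2}e^{-it\sigma}\right)t^{-3/2}dt,\qquad |e^{itz^2}|=e^{-2\theta t}.
\end{equation}
Observe also that
\begin{equation}\label{eq:3.4}
\begin{split}
\int_0^\infty e^{-2\theta t}\min\{1,ht+h^2t^3\}\,t^{-3/2}dt&\lesssim\varepsilon,\\
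\int_0^\infty e^{-2\theta t}\min\{1,ht+ht^2\}\,t^{-3/2}dt&\lesssim\varepsilon_0,
\end{split}
\end{equation}
as is seen by dropping either the constant $1$ in the minimum or the exponential. The group $e^{-itR}$ is uniformly bounded on each $H_h^k$, and $[R,\Op(a)]=\cO_\infty(h)$.
Hence $[e^{-itR},\Op(a)]=\cO_\infty(\min\{1,ht\})$, which proves the first assertion.

Let $U(t)$ be the quantization of $ae^{-itq}$ with parameter $\alpha$. By (\ref{eq:3.3}) and (\ref{eq:3.4}), and since $\Opw(a)=\Op(a)+\cO_\infty(h)$, it suffices to show that
\begin{equation}\label{eq:3.5}
U(t)-e^{-itR}U(0)=\left\{\begin{array}{ll}
\cO_\infty(\min\{1,ht+h^2t^3\}),&\alpha=1/2,\\
\cO_\infty(\min\{1,ht+ht^2\}),&\alpha=0.
\end{array}\right.
\end{equation}
We drop the primes and put $\eta=ht$, $w=(1-\alpha)x+\alpha y$. Then $U(t)$ is a finite sum of operators $I_\eta(c)$ with kernels
$$(2\pi h)^{1-d}\int e^{i\Phi/h}c(x,y,\xi)\,d\xi,\qquad\Phi=\langle x-y,\xi\rangle-\eta q(w,\xi),$$
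where $c=\widetilde\psi_i(x)\widetilde\psi_i(y)(\psi_ia)(w,\xi)$. In each chart we replace $q$ by a compactly supported smooth function which agrees with it near the region $\{q\le 2\}$ in use.
At $\eta=0$ the determinant in (\ref{eq:3.1}) has modulus $1$. So (\ref{eq:3.1}) holds for $0\le\eta\le\eta_0$, where $\eta_0>0$ does not depend on the partition of unity.
The operators $h\partial_x$ and $h\partial_y$ preserve the form of the kernel. Hence $I_\eta(c)=\cO_\infty(1)$ for $\eta\le\eta_0$, for any bounded family of amplitudes in $C_0^\infty$.

On ${\rm supp}\,c$ we have $|q_\xi|\gtrsim1$. If the diameter of ${\rm supp}\,\widetilde\psi_i$ is small compared with $\eta_0$, it follows that
$|\Phi_\xi|=|x-y-\eta q_\xi|\gtrsim\eta$ for $\eta\ge\eta_0$. Each integration by parts in $\xi$ then gains a factor $h/\eta$. Thus $U(t)=\cO_\infty(1)$ for all $t\ge0$,
and (\ref{eq:3.5}) holds when $\eta\ge\eta_0$.

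For $\eta\le\eta_0$ we have $(R-i\partial_t)I_\eta(c)=I_\eta(c_1)$, where
$$c_1=\left(q(x,\Phi_x)-q(w,\xi)\right)c+\cO(h).$$
Here and in the next formula the remainders are estimated with all their derivatives. Now $x=w+\alpha\eta q_\xi+\alpha\Phi_\xi$ and $\Phi_x=\xi-(1-\alpha)\eta q_x$,
the derivatives of $q$ being taken at $(w,\xi)$. By Taylor's formula,
$$q(x,\Phi_x)-q(w,\xi)=\langle e,\Phi_\xi\rangle+(2\alpha-1)\eta\langle q_x,q_\xi\rangle+\cO(\eta^2)$$
with a smooth vector-valued function $e$. An integration by parts in $\xi$ turns the first term into an amplitude $\cO(h)$. Therefore $(R-i\partial_t)U(t)$ is
$\cO_\infty(h+\eta^2)$ if $\alpha=1/2$, and $\cO_\infty(h+\eta)$ if $\alpha=0$. Duhamel's formula gives (\ref{eq:3.5}).
\eproof

From now on we abbreviate $\Opw(a)$ to $\widehat a$.

\begin{prop}\label{P32}
Let $a\in\cA^{k_1}$, $b\in\cA^{k_2}$ and $k\in\mathbb{R}$. Then
\begin{equation}\label{eq:3.6}
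\|\widehat a\|_{k+k_1\to k}\lesssim1,\qquad\|\widehat a\,\widehat b-\widehat{ab}\|_{k+k_1+k_2-1\to k}\lesssim\varepsilon,
\end{equation}
\begin{equation}\label{eq:3.7}
\|\Op(a)-\widehat a\|_{k+k_1-1\to k}\lesssim\varepsilon_0,\qquad\|\widehat{\rho_j}-n_j^{1/2}\varrho(R_j)\|_{k\to k}\lesssim\varepsilon.
\end{equation}
\end{prop}

{\it Proof.} We have $\|\varrho(R_j)\|_{k+1\to k}\lesssim1$. So the first bounds in (\ref{eq:3.6}) and (\ref{eq:3.7}) follow from (\ref{eq:2.5}) and Lemma \ref{L31}.
For the last bound, write $\varrho=\chi\varrho+(1-\chi)\varrho$ with a cut-off $\chi$ to a small neighbourhood of $1$. Then apply Lemma \ref{L31} to the first term and the functional calculus to the second.

To treat the product, we expand $a$ and $b$ as in (\ref{eq:2.5}). The product of $a_0$ and $b_0$ is covered by the usual calculus.
Let $\equiv$ mean equality modulo $\cO_\infty(\varepsilon)$. By Lemma \ref{L31},
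$$\Opw(a_j\varrho(q_j))\,\widehat{b_0}\equiv\varrho(R_j)\Op(a_jb_0)\equiv\Opw(a_jb_0\varrho(q_j)).$$
The opposite order is treated in the same way, with $\varrho(R_j)$ on the right. Finally, for $i,j\in\{s,p\}$,
$$\Opw(a_i\varrho(q_i))\Opw(b_j\varrho(q_j))\equiv\varrho(R_i)\Op(a_ib_j)\varrho(R_j).$$
If $i\neq j$, then $a_ib_j=0$. If $i=j$, the right-hand side is $\equiv(z^2-R_j)\Op(a_jb_j)\equiv\Opw(a_jb_j\varrho(q_j)^2)$.
\eproof

\section{A priori estimates}

In this section and the next we treat the two problems together. In the elastic case we put $L=-h^2\Delta_{\lambda,\mu}-z^2n$ and $\cB u=-ih\mathcal S(u)\nu|_\Gamma$.
With $\cD=-ih\nabla$ and $\cD_\nu=-ih\partial_\nu$ we have $\cD=\nu\cD_\nu+\beta(x',\cD_{x'})$ on $\Gamma$, and hence
\begin{equation}\label{eq:4.1}
\cB u=Q_0\cD_\nu u+(\lambda\nu\beta^t+\mu\beta\nu^t)(x',\cD_{x'})u.
\end{equation}
In the scalar case we put $\Omega=X$, $\Gamma=\partial X$, $n=1$, $L=-h^2\Delta_X-z^2$, $\cB u=\cD_\nu u|_\Gamma$ and $\cN=\cN_X$.
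Then (\ref{eq:2.3}) holds with $Q_0=1$, $m=A=-A'=\varrho(r_0)$, where $r_0$ is the principal symbol of $-\Delta_\Gamma$, and we take $C_0=2$.

Let $K=K(z)$ be the Poisson operator, so that $LKf=0$, $Kf|_\Gamma=f$ and $\cN=\cB K$. Let $G=G(z)$ be the inverse of $L$ with the Dirichlet condition.
We denote by $(\cdot,\cdot)_\Omega$ and $(\cdot,\cdot)_\Gamma$ the {\it bilinear} $L^2$ pairings. Green's formula reads
\begin{equation}\label{eq:4.2}
(Lu,v)_\Omega-(u,Lv)_\Omega=ih\left((\cB u,v)_\Gamma-(u,\cB v)_\Gamma\right).
\end{equation}
In particular, $\cN$ is equal to its transpose.

\begin{lemma}\label{L41}
For every integer $k\ge0$ we have
\begin{equation}\label{eq:4.3}
\|u\|_{H_h^{k+2}(\Omega)}\lesssim\|Lu\|_{H_h^k(\Omega)}+\|u\|_{L^2(\Omega)}+h^{1/2}\|u|_\Gamma\|_{k+3/2},
\end{equation}
\begin{equation}\label{eq:4.4}
\|G\|_{H_h^k(\Omega)\to H_h^{k+2}(\Omega)}\lesssim\theta^{-1},\qquad\|\cN\|_{k+3/2\to k+1/2}\lesssim\theta^{-1}.
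\end{equation}
If $z=1+i\theta$, then
\begin{equation}\label{eq:4.5}
\|Kf\|_{L^2(\Omega)}^2\lesssim h\theta^{-1}\left|(\cN f,\overline f)_\Gamma\right|.
\end{equation}
\end{lemma}

{\it Proof.} By (\ref{eq:1.2}) the operator $-\Delta_{\lambda,\mu}$ is strongly elliptic. So (\ref{eq:4.3}) is the usual regularity estimate for the Dirichlet problem, written in semiclassical norms.
The Dirichlet realization of $n^{-1}L+z^2$ is self-adjoint on $L^2(\Omega,n\,dx)$, and by G\aa rding's inequality its spectrum lies in $[-Ch^2,\infty)$.
The distance from $z^2$ to this set is $\gtrsim\theta$, which together with (\ref{eq:4.3}) gives the bound for $G$.
The bound for $\cN$ follows by extending $f$ to $\Omega$ and using the trace inequality $\|\cB u\|_{k+1/2}\lesssim h^{-1/2}\|u\|_{H_h^{k+2}(\Omega)}$.
Finally, (\ref{eq:4.2}) with $u=Kf$, $v=\overline u$ gives $2\theta\int_\Omega n|u|^2=h\,{\rm Re}\,(\cN f,\overline f)_\Gamma$.
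\eproof

\section{Parametrix construction in the elliptic region}

Let $R=-h^2\Delta_\Gamma$. Fix a real function $\chi\in C_0^\infty(\mathbb{R})$ equal to $1$ on $[-1,C_0+1]$. Put $Y=I-\chi(R)$ if $\theta<1$, and $Y=I$ if $\theta=1$.
Set $E=\cN-\widehat m$ in the elastic case and $E=\cN-\varrho(R)$ in the scalar case. The construction in this section is of a standard type.

\begin{prop}\label{P51}
For every $k\in\mathbb{R}$ we have
\begin{equation}\label{eq:5.1}
\|EY\|_{k\to k}+\|YE\|_{k\to k}\lesssim h\theta^{-1}.
\end{equation}
\end{prop}

{\it Proof.} Let $y_0$ be the principal symbol of $Y$. We first prove that
\begin{equation}\label{eq:5.2}
\|\cN Y-\Op(y_0m)\|_{k\to k}\lesssim h\theta^{-1}.
\end{equation}
Modulo $\cO_\infty(h^\infty)$, which is harmless by (\ref{eq:4.4}), $Y$ is a finite sum of operators ${\rm op}^0(y)\widetilde\psi$.
Here $y\in S^0$ has compact $x'$-support in a chart, and the last assertion of Lemma \ref{L21} holds on ${\rm supp}\,y$.

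Put $t=x_1/h$ and $D_t=-i\partial_t$. Let $\mathcal P^i$ be the class of matrix-valued functions $b(t,x',\xi')$, $t\ge0$, supported in ${\rm supp}\,y$, such that for some $c>0$
$$|\partial_t^l\partial_{x'}^\gamma\partial_{\xi'}^{\gamma'}b|\lesssim\langle\xi'\rangle^{i+l-|\gamma'|}e^{-ct\langle\xi'\rangle}\quad\mbox{for all }l,\gamma,\gamma'.$$
We write $L$ in normal coordinates and extend its coefficients boundedly to all $x_1\geq 0$. Each coefficient differs from its value at $x_1=0$ by $ht$ times a bounded smooth function,
and multiplication by $t$ maps $\mathcal P^i$ into $\mathcal P^{i-1}$. Hence
$$L\,{\rm op}^0(b)={\rm op}^0(L_0(D_t)b+hL_1b),\qquad L_1:\mathcal P^i\to\mathcal P^{i+1}.$$
By Lemma \ref{L21} and Cauchy's formula, $e^{itA}$ and $e^{-itA'}$ satisfy the bounds of $\mathcal P^0$ on ${\rm supp}\,y$. In view of (\ref{eq:2.3}), for $e\in\mathcal P^i$ the function
$$b(t)=\int_0^te^{i(t-t')A}Q_0^{-1}\int_{t'}^\infty e^{i(t'-t'')A'}e(t'')\,dt''dt'$$
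belongs to $\mathcal P^{i-2}$ and solves $L_0(D_t)b=e$, $b(0)=0$. Starting with $b_0=e^{itA}y$, we can thus find $b_l\in\mathcal P^{-l}$, $l\ge1$, such that $L_0(D_t)b_l=-L_1b_{l-1}$ and $b_l(0)=0$.

Let $\psi(x_1)$ be a cut-off equal to $1$ near $0$ with small support, and set
$$\widetilde u=\psi(x_1)\,{\rm op}^0\Big(\sum_{l=0}^{M'}h^lb_l\Big)\widetilde\psi f.$$
Then $\widetilde u|_\Gamma={\rm op}^0(y)\widetilde\psi f$. Given an integer $M\ge|k|+1$, we have $\|L\widetilde u\|_{H_h^M(\Omega)}\lesssim h^2\|f\|_{-M}$ provided $M'$ is large enough.
The exact solution with the same boundary value is $\widetilde u-GL\widetilde u$. By (\ref{eq:4.4}) and the trace inequality,
$\|\cB GL\widetilde u\|_M\lesssim h\theta^{-1}\|f\|_{-M}$. By (\ref{eq:4.1}) and (\ref{eq:2.2}), the map $f\mapsto\cB\widetilde u$ is of the form ${\rm op}^0(ym+hb')\widetilde\psi$ with $b'\in S^0$.
Summing over the charts we obtain (\ref{eq:5.2}).

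The operators $\cN$ and $Y$ are equal to their transposes, and $m(x',-\xi')^t=m(x',\xi')$. So transposing (\ref{eq:5.2}) gives the same bound for $Y\cN$.
It remains to note that $\widehat mY$ and $Y\widehat m$ differ from $\Op(y_0m)$ by $\cO(h\theta^{-1})$ on $H_h^k$. This follows from (\ref{eq:3.6}) and (\ref{eq:3.2}) if $\theta<1$,
and from the usual calculus if $\theta=1$. In the scalar case the same holds for $\varrho(R)Y=Y\varrho(R)$, by the functional calculus.
\eproof

Proposition \ref{P51} proves Theorems \ref{T1} and \ref{T2} when $\theta=1$. In what follows $z=1+i\theta$ with $\theta<1$. We have
$E=\chi(R)E\chi(R)+YE\chi(R)+EY$, and $\chi(R)=\cO_\infty(1)$. Therefore (\ref{eq:1.4}) and (\ref{eq:1.6}) follow, for all $k$, from either of the bounds
\begin{equation}\label{eq:5.3}
\|\chi(R)E\chi(R)\|_{0\to0}\lesssim h\theta^{-1}\qquad\mbox{or}\qquad\|E\|_{M\to-M}\lesssim h\theta^{-1}\ \mbox{ for some }M.
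\end{equation}

\section{Parametrix construction for the Helmholtz equation}

{\it Proof of Theorem \ref{T2}.} We use normal coordinates in a collar $[0,\delta]\times\Gamma$. The volume form is $J\,dx_1dS$, where $dS$ is the measure on $\Gamma$ and $J=1$ at $x_1=0$. Then
$$J^{1/2}LJ^{-1/2}=\cD_{x_1}^2+R(x_1)-z^2+h^2V.$$
Here $V$ is a smooth function, and $R(x_1)$ is a smooth family of non-negative elliptic operators with real coefficients, self-adjoint on $L^2(\Gamma,dS)$, with $R(0)=R$.
Take a real function $\kappa\in C_0^\infty(\mathbb{R})$ such that $\kappa(\sigma)=\sigma$ near ${\rm supp}\,\chi$, and put $S(x_1)=\kappa(R(x_1))$.
In this proof $\|\cdot\|$ is the vector or operator norm in $L^2(\Gamma)$, and a dot denotes $\partial_{x_1}$. By the functional calculus,
$S$ and $\chi(R(x_1))$ are uniformly bounded together with their $x_1$-derivatives, and
\begin{equation}\label{eq:6.1}
\|[S,\dot S]\|\lesssim h.
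\end{equation}
Introduce the functions
$$\Lambda(\sigma)=\left((\sigma-{\rm Re}\,z^2)^2+\theta^2+h^{4/3}\right)^{1/2},\qquad\phi(\sigma)=\sqrt{z^2-\sigma+ih\Lambda(\sigma)^{-1/2}},$$
where $\phi$ lies in the first quadrant. We have $h\Lambda^{-1/2}\le h^{2/3}\le\Lambda$. Moreover $h\Lambda^{-1/2}\sim h^{2/3}$ when $|\sigma-{\rm Re}\,z^2|+\theta\le h^{2/3}$.
Hence $|\phi|^2\sim\Lambda$. Since $2\,{\rm Re}\,\phi\,{\rm Im}\,\phi=2\theta+h\Lambda^{-1/2}$ and $|\phi+\varrho|\ge|\phi|$, we get
\begin{equation}\label{eq:6.2}
|\phi^{(i)}|\lesssim\Lambda^{1/2-i},\qquad{\rm Im}\,\phi\gtrsim\theta\Lambda^{-1/2}+h\Lambda^{-1},\qquad|\phi-\varrho|\lesssim h\Lambda^{-1}\le h\theta^{-1}.
\end{equation}
The operator $\Lambda(S)$ is positive, real and uniformly bounded. We need the following

\begin{lemma}\label{L61}
The operator $T=\partial_{x_1}\left(\phi(S)\right)$ satisfies
$$\|T\Lambda(S)^{1/2}\|+\|\Lambda(S)^{1/4}T\Lambda(S)^{1/4}\|\lesssim1.$$
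\end{lemma}

{\it Proof.} Let $\phi_1$ be the product of $\phi$ with a fixed cut-off equal to $1$ near the range of $\kappa$, and let $\mathcal F$ be the Fourier transform. Then
$\phi(S)=(2\pi)^{-1}\int(\mathcal F\phi_1)(t)e^{itS}dt$. By (\ref{eq:6.1}),
$$\partial_{x_1}e^{itS}=i\int_0^te^{i(t-t')S}\dot Se^{it'S}dt'$$
differs from each of the operators $it\dot Se^{itS}$ and $ite^{itS}\dot S$ by $\cO(ht^2)$. By (\ref{eq:6.2}),
$$\|\mathcal F(\phi_1'')\|_{L^1}\lesssim\|\phi_1''\|_{L^2}^{1/2}\|\phi_1'''\|_{L^2}^{1/2}\lesssim\Big(\int\Lambda^{-3}\Big)^{1/4}\Big(\int\Lambda^{-5}\Big)^{1/4}\lesssim h^{-1/3}h^{-2/3}=h^{-1}.$$
Thus $T=\dot S\phi'(S)+\cO(1)$ and $T=\phi'(S)\dot S+\cO(1)$. Since $|\phi'|\lesssim\Lambda^{-1/2}$, both $T\Lambda(S)^{1/2}$ and $\Lambda(S)^{1/2}T$ are uniformly bounded.
The three lines theorem applied to $\Lambda(S)^{\zeta/2}T\Lambda(S)^{(1-\zeta)/2}$ gives the remaining bound.
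\eproof

Given $f\in C^\infty(\Gamma)$, let $y_f(x_1)\in L^2(\Gamma)$ solve the following ordinary differential equation with bounded operator coefficient:
$$\cD_{x_1}y_f=\phi(S)y_f,\qquad y_f(0)=f.$$
Then $\partial_{x_1}\|y_f\|^2=-2h^{-1}\|({\rm Im}\,\phi)(S)^{1/2}y_f\|^2$. Integrating and using (\ref{eq:6.2}), we obtain
\begin{equation}\label{eq:6.3}
\int_0^\delta\|\Lambda(S)^{-1/2}y_f\|^2dx_1\lesssim\|f\|^2,\qquad\int_0^\delta\|\Lambda(S)^{-1/4}y_f\|^2dx_1\lesssim h\theta^{-1}\|f\|^2.
\end{equation}
Take $\psi\in C_0^\infty([0,\delta))$ equal to $1$ near $0$. Our parametrix is
$$\widetilde u_f=J^{-1/2}\psi(x_1)\chi(R(x_1))y_f.$$
In view of (\ref{eq:6.2}), its Cauchy data satisfy
\begin{equation}\label{eq:6.4}
\widetilde u_f|_\Gamma=\chi(R)f,\qquad\|\cB\widetilde u_f-\varrho(R)\chi(R)f\|\lesssim h\theta^{-1}\|f\|.
\end{equation}
We have
$$\cD_{x_1}^2y_f=\left(z^2-S+ih\Lambda(S)^{-1/2}-ihT\right)y_f,\qquad\chi(R(x_1))(R(x_1)-S)=0.$$
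Hence
$$J^{1/2}L\widetilde u_f=ih\psi\chi(R(x_1))\left(\Lambda(S)^{-1/2}-T\right)y_f+hWy_f,$$
where $W(x_1)$ collects $V$ and the derivatives of the cut-offs, and $\|W\|\lesssim1$. By Lemma \ref{L61} and the first bound in (\ref{eq:6.3}),
\begin{equation}\label{eq:6.5}
\|L\widetilde u_f\|_{L^2(X)}\lesssim h\|f\|.
\end{equation}
The operator $\Lambda(S)^{1/4}$ commutes with $\chi(R(x_1))$ and is equal to its transpose. So Lemma \ref{L61} and the second bound in (\ref{eq:6.3}) give, for $f,g\in C^\infty(\Gamma)$,
\begin{equation}\label{eq:6.6}
|(L\widetilde u_f,\widetilde u_g)_X|\lesssim h\int_0^\delta\|\Lambda(S)^{-1/4}y_f\|\,\|\Lambda(S)^{-1/4}y_g\|\,dx_1\lesssim h^2\theta^{-1}\|f\|\|g\|.
\end{equation}
We now apply (\ref{eq:4.2}) to $u=\widetilde u_f$ and $v=K\chi(R)g=\widetilde u_g-GL\widetilde u_g$. This yields
$$ih\left(\cB\widetilde u_f-\cN\chi(R)f,\,\chi(R)g\right)_\Gamma=(L\widetilde u_f,\widetilde u_g)_X-(L\widetilde u_f,GL\widetilde u_g)_X.$$
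By (\ref{eq:6.6}), (\ref{eq:6.5}) and (\ref{eq:4.4}), both terms on the right are $\cO(h^2\theta^{-1})\|f\|\|g\|$. Together with (\ref{eq:6.4}) this proves the first bound in (\ref{eq:5.3}), and hence the theorem.
\eproof

We will use Theorem \ref{T2} in the following form. Here $\Omega\subset\mathbb{R}^d$ and $\cD^2=-h^2\Delta$ is the Euclidean operator.

\begin{prop}\label{P62}
Let $\theta\ge h$ and $j\in\{s,p\}$. If $v\in C^\infty(\overline\Omega)$ satisfies $(\cD^2-z^2n_j)v=hF$, then
$$\|\cD_\nu v|_\Gamma-\widehat{\rho_j}(v|_\Gamma)\|_{-1/2}\lesssim h\theta^{-1}\|v|_\Gamma\|_0+(h/\theta)^{1/2}\left(\|F\|_{L^2(\Omega)}+\|v\|_{H_h^1(\Omega)}\right).$$
\end{prop}

{\it Proof.} Let $X$ be $\overline\Omega$ with the metric $n_jdx^2$. Then $\cB v=n_j^{-1/2}\cD_\nu v|_\Gamma$ and
$\|Lv\|_{L^2}\lesssim h(\|F\|_{L^2}+\|v\|_{H_h^1})$. Since $\theta\ge h$, Theorem \ref{T2} gives $\|\cN_X\|_{1/2\to-1/2}\lesssim1$.
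By (\ref{eq:4.5}), $\|Kg\|_{L^2}\lesssim(h/\theta)^{1/2}\|g\|_{1/2}$. By (\ref{eq:4.2}),
$$ih(\cB v-\cN_X(v|_\Gamma),g)_\Gamma=(Lv,Kg)_X.$$
So $\|\cB v-\cN_X(v|_\Gamma)\|_{-1/2}\lesssim h^{-1}(h/\theta)^{1/2}\|Lv\|_{L^2}$. It remains to replace $n_j^{1/2}\cN_X$ by $\widehat{\rho_j}$, using (\ref{eq:1.6}) and (\ref{eq:3.7}).
\eproof

\section{Proof of Theorem \ref{T1}}

We return to the elastic case and suppose first that $\theta\ge h$. Let $f\in C^\infty(\Gamma;\mathbb{C}^d)$, $u=Kf$, $g=\cD_\nu u|_\Gamma$, and set
$\mathcal C=\|f\|_3+\|g\|_1$. Below, $\cR_i$ stands for any differential operator of order $i$ in $\cD$ with uniformly smooth coefficients.
By (\ref{eq:4.1}), (\ref{eq:4.5}) and (\ref{eq:4.3}),
\begin{equation}\label{eq:7.1}
\|u\|_{H_h^3(\Omega)}\lesssim(h/\theta)^{1/2}\mathcal C,\qquad\|\cR_2u|_\Gamma\|_0\lesssim\mathcal C.
\end{equation}
For the second bound we have used the equation to express $\cD_\nu^2u|_\Gamma$ through $f$ and $g$. Define
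$$\Psi=(z^2n_p)^{-1}\langle\cD,u\rangle,\qquad u_p=\cD\Psi,\qquad u_s=u-u_p.$$

\begin{lemma}\label{L71}
In $\Omega$ we have
$$(\cD^2-z^2n_p)\Psi=h\cR_2u,\qquad\langle\cD,u_s\rangle=h\cR_2u,\qquad(\cD^2-z^2n_j)u_j=h\cR_3u,\quad j=s,p.$$
\end{lemma}

{\it Proof.} The equation $Lu=0$ can be written as
\begin{equation}\label{eq:7.2}
\mu(\cD^2-z^2n_s)u+(\lambda+\mu)\cD\langle\cD,u\rangle=h\cR_1u.
\end{equation}
Taking the divergence gives the first identity. The second one follows, because $\langle\cD,u_s\rangle=(z^2n_p-\cD^2)\Psi$. Applying $\cD$ to the first identity gives the equation for $u_p$.
Since $\mu(n_p-n_s)=-(\lambda+\mu)n_p$, we deduce that
$$\mu(\cD^2-z^2n_s)u_p+(\lambda+\mu)z^2n_pu_p=h\cR_3u.$$
Subtract this from (\ref{eq:7.2}) and use $\cD\langle\cD,u\rangle=z^2n_pu_p+h\cR_1u$ to get the equation for $u_s$.
\eproof

We now work with the traces on $\Gamma$. We write $F\approx F'$ if $\|F-F'\|_{-M}\lesssim h\theta^{-1}\mathcal C$ for some fixed $M$.
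By (\ref{eq:7.1}) the traces of $\Psi,u_s,u_p$ are $\cO(\mathcal C)$ in $L^2$. Lemma \ref{L71}, (\ref{eq:7.1}) and Proposition \ref{P62}, applied to each component, give
$$\cD_\nu\Psi\approx\widehat{\rho_p}\Psi,\qquad\cD_\nu u_j\approx\widehat{\rho_j}u_j,\qquad\langle\cD,u_s\rangle\approx0.$$
By Lemma \ref{L22}, (\ref{eq:3.6}) and (\ref{eq:3.2}), we may apply to such relations any operator $\widehat a$ with $a\in\cA^k$, and compose these operators by multiplying their symbols.
Since $\cD=\nu\cD_\nu+\beta(x',\cD_{x'})$ on $\Gamma$, we obtain
$$u_p\approx\widehat{w_p}\Psi,\qquad\widehat{w_s^t}\,u_s\approx0.$$
As $f=u_s+u_p$, it follows that $\widehat{w_s^t}\,f\approx\widehat\omega\Psi$. Hence $\Psi\approx\Opw(\omega^{-1}w_s^t)f$ and $u_p\approx\widehat\Pi f$. Consequently
$$g\approx\widehat{\rho_s}u_s+\widehat{\rho_p}u_p=\widehat{\rho_s}f+(\widehat{\rho_p}-\widehat{\rho_s})u_p\approx\widehat Af.$$
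By (\ref{eq:4.1}) and (\ref{eq:2.2}) this means that $\cN f\approx\widehat mf$. In other words, for some $M\ge3$,
\begin{equation}\label{eq:7.3}
\|Ef\|_{-M}\lesssim h\theta^{-1}\mathcal C.
\end{equation}
On the other hand, by (\ref{eq:4.1}), (\ref{eq:3.6}) and (\ref{eq:5.1}),
$$\mathcal C\lesssim\|f\|_3+\|Ef\|_1\le\|f\|_3+\|YEf\|_1+\|\chi(R)Ef\|_1\lesssim\|f\|_3+\|Ef\|_{-M}.$$
If $\theta\ge C_1h$ with a large constant $C_1$, the last term is absorbed by the left-hand side of (\ref{eq:7.3}). We get the second bound in (\ref{eq:5.3}), and so (\ref{eq:1.4}) holds for $\theta\ge C_1h$.

Let now $\theta<C_1h$ and put $z_1=1+iC_1h$. By what we have just proved, $\|\cN(z_1,h)\|_{1/2\to-1/2}\lesssim1$. Hence $\|K(z_1)f\|_{L^2}\lesssim\|f\|_{1/2}$ by (\ref{eq:4.5}).
We have $|z^2-z_1^2|\lesssim h$ and
$$K(z)=K(z_1)+(z^2-z_1^2)G(z)nK(z_1).$$
So (\ref{eq:4.4}) gives $\|K(z)f\|_{L^2}\lesssim h\theta^{-1}\|f\|_{1/2}$. By (\ref{eq:4.2}), for all $f,f'\in C^\infty(\Gamma;\mathbb{C}^d)$,
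$$ih\left((\cN(z,h)-\cN(z_1,h))f,f'\right)_\Gamma=(z^2-z_1^2)(nK(z)f,K(z_1)f')_\Omega.$$
Thus $\|\cN(z,h)\|_{1/2\to-1/2}\lesssim h\theta^{-1}$. Since $\|\widehat m\|_{1/2\to-1/2}\lesssim1\lesssim h\theta^{-1}$, the second bound in (\ref{eq:5.3}) holds in this case too.
This proves (\ref{eq:1.4}). The estimate (\ref{eq:1.5}) follows from (\ref{eq:1.4}) and (\ref{eq:3.7}).
\eproof

\section{Proof of Theorem \ref{T3}}

{\it Proof of} (a). Here $R=R_s=-h^2\Delta_\Gamma$. Let $\cN_0$ be the scalar DN map of the ball. For $\gamma=l+d/2-1$ set
$$F=\tau J_\gamma'(\tau)/J_\gamma(\tau),\qquad F_0=\sqrt{\gamma^2-\tau^2},\quad{\rm Re}\,F_0>0,\qquad e_l=F-F_0,$$
where $J_\gamma$ is the Bessel function. On spherical harmonics of degree $l$, the operator $\cN_0$ is multiplication by $ih(F+1-d/2)$.
So for $\theta\ge h$ the operator $\cN_0-\varrho(R)$ is multiplication by $ihe_l+\cO(h)$. The positive zeros $j_{\gamma,i}$ of $J_\gamma$ satisfy (see \cite{N}, \S10.21)
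\begin{equation}\label{eq:8.1}
F=\gamma+2\sum_{i\ge1}\frac{\tau^2}{\tau^2-j_{\gamma,i}^2},\qquad j_{\gamma,1}=\gamma+{\rm const}\cdot\gamma^{1/3}+\cO(\gamma^{-1/3}).
\end{equation}
We can therefore choose an integer $l_0$ such that, for $l=l_0\pm1$, we have $|hj_{\gamma,1}-1|\lesssim h$ and $|h\gamma-1|\lesssim h^{2/3}$. We claim that, in both ranges of $\theta$,
\begin{equation}\label{eq:8.2}
|e_l|\gtrsim\theta^{-1},\qquad l=l_0\pm1,
\end{equation}
with a constant which does not deteriorate as $C$ increases.

Let $h\le\theta\le C^{-1}h^{2/3}$. All terms of the sum in (\ref{eq:8.1}) have negative imaginary part. Keeping only the first one, we get
$$|F|\ge\frac{2j_{\gamma,1}^2{\rm Im}\,\tau^2}{|\tau^2-j_{\gamma,1}^2|^2}\gtrsim\theta^{-1}.$$
Since $|F_0|\lesssim h^{-2/3}\le C^{-1}\theta^{-1}$, the claim follows for large $C$.

Let $Ch^{2/3}\le\theta\le C^{-1}$. Then $|F_0|\sim h^{-1}\theta^{1/2}$. By Theorem \ref{T2}, the holomorphic function $e_l$ is $\cO(\theta^{-1})$ in the disc with centre $\tau$ and radius ${\rm Im}\,\tau/2$.
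Hence $|\tau e_l'(\tau)|\lesssim\theta^{-2}$. Bessel's equation takes the form $\tau F'=F_0^2-F^2$, and $\tau F_0'=-\tau^2/F_0$. Therefore
$$2F_0e_l=\tau^2/F_0-\tau e_l'-e_l^2=\tau^2/F_0+\cO(\theta^{-2}).$$
The first term has size $h^{-1}\theta^{-1/2}\ge C^{3/2}\theta^{-2}$. So $|e_l|\sim|\tau/F_0|^2\sim\theta^{-1}$ for large $C$, and (\ref{eq:8.2}) is proved.

In Cartesian coordinates $y$, let
$$v=|y|^{1-d/2-l_0}J_{l_0+d/2-1}(\tau|y|)(y_1+iy_2)^{l_0},\qquad u=(\partial_{y_2}v,-\partial_{y_1}v,0,...,0).$$
Then $(\Delta+\tau^2)u=0$ and ${\rm div}\,u=0$, so $u$ solves (\ref{eq:1.1}) with $f=u|_\Gamma\neq0$. The components of $f$ and of $g=\cD_\nu u|_\Gamma=\cN_0f$ are sums of
spherical harmonics of degrees $l_0\pm1$. On such functions all the norms $\|\cdot\|_k$ are uniformly equivalent. By (\ref{eq:8.2}), for every fixed $M$ and large $C$,
\begin{equation}\label{eq:8.3}
\|g-\varrho(R)f\|_{-M}\gtrsim h\theta^{-1}\|f\|_0.
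\end{equation}
Let $\delta=\|\cN-\widehat m\|_{0\to0}$, and let $\approx$ now denote equality modulo $\cO((\delta+\varepsilon)\|f\|_0)$ in some $H_h^{-M}$. By (\ref{eq:4.1}), (\ref{eq:2.2}) and (\ref{eq:3.6}), $g\approx\widehat Af$.
We have $\nu^tA+\beta^t=z^2n_p\omega^{-1}w_s^t$. So the equation ${\rm div}\,u=0$ on $\Gamma$ gives $\Opw(\omega^{-1}w_s^t)f\approx0$. By the definition of $A$ and Proposition \ref{P32},
$$g\approx\widehat{\rho_s}f\approx\varrho(R)f.$$
Comparing with (\ref{eq:8.3}) we get $h\theta^{-1}\lesssim\delta+\varepsilon$. Finally, the ratio
$$\varepsilon/(h\theta^{-1})=\min\{\theta^{1/2}+h\theta^{-3/2},\,\theta h^{-2/3}\}$$
is $\cO(C^{-1/2})$ in both ranges. Hence $\delta\gtrsim h\theta^{-1}$ if $C$ is large enough.
\eproof

{\it Proof of} (b). We drop the primes and write $R=R_s$, $\sigma_0={\rm Re}\,z^2=1-\theta^2$. Since $q_\xi\neq0$ on $\Sigma_s$, there is a real solution $\varphi_0$ of $q(x,\nabla\varphi_0)=1$ near $x_0$
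with $\nabla\varphi_0(x_0)=\xi_0$. Put $\varphi=\sigma_0^{1/2}\varphi_0$ and $b(x)=\langle q_x,q_\xi\rangle(x,\nabla\varphi(x))$. For small $\theta$ we have $|b|\sim1$ in a small neighbourhood $V$ of $x_0$,
on which $\Op$ is given by a single chart. Fix $0\neq\psi_0\in C_0^\infty(V)$ and let $f=\psi_0e^{i\varphi/h}$.

Let $a$ be bounded in $C_0^\infty(\mathcal U_s)$ and put $a^\flat(x)=a(x,\nabla\varphi(x))$. For $x\in V$ and small $\eta=ht$, we compute $\Op(ae^{-itq})f(x)$ by stationary phase in $(y,\xi)$. The phase
$$\langle x-y,\xi\rangle-\eta q(x,\xi)+\varphi(y)$$
has a unique critical point, given by $\xi=\nabla\varphi(y)$, $y=x-\eta q_\xi(x,\xi)$, and this point is non-degenerate. The eikonal equation implies $q_x+\varphi''q_\xi=0$.
So the $\eta$-derivative of the critical value is $-q(x,\xi)=-\sigma_0-\eta b+\cO(\eta^2)$. Hence
$$\Op(ae^{-itq})f=e^{-it\sigma_0-iht^2b/2}a^\flat f+\cO(h+ht+h^2t^3).$$
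It follows that, in $L^2(V)$ and for all $t>0$,
\begin{multline*}
\Op\big(a(1-e^{it(z^2-q)})\big)f=\big(1-e^{-2\theta t-iht^2b/2}\big)a^\flat f\\
+\cO(h\min\{1,t\})+\cO\big(e^{-2\theta t}\min\{1,ht+h^2t^3\}\big).
\end{multline*}
Indeed, for $t\le1$ this holds because the symbol on the left, divided by $t$, is bounded in $C_0^\infty$. For $t\ge1$ and small $ht$ it follows from the previous formula,
and for the remaining $t$ from the bound $U(t)=\cO_\infty(1)$ in the proof of Lemma \ref{L31}.

On the other hand, $(R-\sigma_0)f=\cO(h)$. So $e^{-itR}f=e^{-it\sigma_0}f+\cO(\min\{1,ht\})$, and $\varrho(R)f=\varrho(\sigma_0)f+\cO(\varepsilon)$ by (\ref{eq:3.3}).
By Lemma \ref{L31}, $\Opw(a\varrho(q))f=\varrho(\sigma_0)a^\flat f+\cO(\varepsilon)$. Using (\ref{eq:3.3}) and (\ref{eq:3.4}) once more, we conclude that in $L^2(V)$
\begin{equation}\label{eq:8.4}
\left(\Op(a\varrho(q))-\Opw(a\varrho(q))\right)f=c_0H a^\flat f+\cO(\varepsilon),
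\end{equation}
where
$$H(x)=\int_0^\infty e^{-2\theta t}\left(1-e^{-iht^2b(x)/2}\right)t^{-3/2}dt.$$
Taylor's formula gives $H=\frac{i\sqrt\pi}{4}hb(2\theta)^{-3/2}+\cO(h^2\theta^{-7/2})$. Thus $|H|\gtrsim h\theta^{-3/2}$ for $\theta\ge C_2h^{1/2}$, if $C_2$ is a large constant. For $\theta\le C_2h^{1/2}$ we have
$${\rm Re}\,H\ge e^{-2C_2}\int_0^{h^{-1/2}}\left(1-\cos(ht^2b/2)\right)t^{-3/2}dt\gtrsim h^{1/4}.$$
In both cases $|H|\gtrsim\varepsilon_0$.

Write $m=m_0+m_s\varrho(q_s)+m_p\varrho(q_p)$ as in (\ref{eq:2.5}). By (\ref{eq:1.3}) and (\ref{eq:2.6}) we can do this so that, near $\Sigma_s$,
$$\langle m_s\nu,\nu\rangle=\frac{n\,n_s^{1/2}r_0}{(n_s+n_p)r_0-z^2n_sn_p},$$
which is bounded away from zero. We apply $\Op(m)-\widehat m$ to the vector-valued function $f\nu(x_0)$ and restrict to $V$. The term $m_0$ contributes $\cO(h)$.
The semiclassical Fourier transform of $f$ is negligible outside a small neighbourhood of $\xi_0$, so the standard quantization of $m_p\varrho(q_p)$ contributes $\cO(h^\infty)$.
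Its Weyl quantization contributes $\cO(\varepsilon)$, by Lemma \ref{L31}. To the remaining term we apply (\ref{eq:8.4}). Together with (\ref{eq:1.4}) and (\ref{eq:3.2}) this gives
$$\|\cN-\Op(m)\|_{0\to0}\ge c\,\varepsilon_0-C_3h\theta^{-1}$$
with constants $c,C_3>0$. For $Ch^{3/4}\le\theta\le C^{-1}$ we have $h\theta^{-1}\le C^{-1/2}\varepsilon_0$, and the assertion follows by taking $C$ large.
\eproof

\end{document}
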